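# Vertex-disjoint cycles with prescribed length differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all but finitely many choices of differences, the minimum degree that forces a large graph to contain vertex-disjoint even cycles whose lengths have those differences. Let $4=\ell_1\le\dots\le\ell_k$ be even integers, not all equal, whose sum $2s$ is large. Then minimum degree $\max\{s,\ell_k-1\}$ forces vertex-disjoint cycles of lengths $\ell_1+2t,\dots,\ell_k+2t$ for some $t\ge0$, and no smaller degree does. A number of vertices linear in $s$ suffices. In particular, for large $k$, every graph with at least $k(k+3)+3$ vertices and minimum degree at least $k(k+3)/2$ contains $k$ vertex-disjoint cycles of consecutive even lengths. This gives the best possible degree in a question of Häggkvist and Scott, and it is half the degree required by a theorem of Gao and Ma.

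## 1. Introduction

Graphs are finite and simple, and *disjoint* means vertex-disjoint.

Corrádi and Hajnal [6] proved that minimum degree $2k$ forces $k$ disjoint cycles in every graph with at least $3k$ vertices. Much later work asks what it costs to control the lengths of these cycles. In large graphs, equal lengths cost nothing: Thomassen [17] conjectured, and Egawa [7] and Verstraëte [20] proved, that minimum degree $2k$ gives $k$ disjoint cycles of the same length. Sharp degree conditions are also known for disjoint even cycles [5] and for disjoint cycles of distinct lengths [1]. Häggkvist and Scott [9] asked whether a minimum degree quadratic in $k$ forces $k$ disjoint cycles of consecutive even lengths. Verstraëte [19] showed that average degree $k^2+19k+10$ is enough in large graphs, and proposed the following.

**Conjecture 1** (Verstraëte [19])**.** *Average degree at least $(k+1)(k+2)$ forces $k$ disjoint cycles of consecutive even lengths.*

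Gao and Ma [8] proved this for $k\ge19$ and graphs with at least $2^{32k^3}$ vertices. For $k$ large in terms of $\epsilon$ they lowered the bound to $k^2+3k-2+\epsilon$, which is asymptotically best possible for average degree. For minimum degree it leaves a gap of a factor of two, because the complete bipartite obstruction has minimum degree only $k(k+3)/2-1$.

We close this gap for large $k$ by proving a theorem about arbitrary differences. A degree condition can force only even lengths, because of bipartite graphs. It can prescribe only their differences, because of graphs of large girth. So we call a list $\boldsymbol\ell=(\ell_1,\dots,\ell_k)$ of even integers a *pattern* if $4=\ell_1\le\dots\le\ell_k$. For an integer $t\ge 0$, a *$t$-translate* of $\boldsymbol\ell$ is a family of disjoint cycles of lengths $\ell_1+2t,\dots,\ell_k+2t$. Put

$$s=\frac12\sum_{i=1}^k\ell_i,\qquad q(\boldsymbol\ell)=\begin{cases}\max\{s,\ \ell_k-1\}&\text{if }\ell_k>4,\\ s+1&\text{if }\ell_k=4.\end{cases}$$

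**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $d\ge C$ be an integer, and let $G$ be a graph with $n\ge Cd$ vertices and minimum degree at least $d$. Then there is an integer $t$ with $0\le t\le\log^4(n/d)$ such that $G$ contains a $t$-translate of every pattern $\boldsymbol\ell$ with $q(\boldsymbol\ell)\le d$.*

The degree is best possible for every pattern. In $K_{s-1,n-s+1}$, a cycle of length at least $\ell_i$ uses at least $\ell_i/2$ vertices of the smaller class, so there is no translate of $\boldsymbol\ell$. A disjoint union of copies of $K_{\ell_k-1}$ has no cycle of length at least $\ell_k$. If $\ell_k=4$, we may add a perfect matching to the larger class of $K_{s-1,n-s+1}$, since every even cycle still uses two vertices of the smaller class. The order $Cd$ is optimal up to the constant.

**Corollary 3.** *For all but finitely many patterns $\boldsymbol\ell$, the least minimum degree that forces a translate of $\boldsymbol\ell$ in all sufficiently large graphs is exactly $q(\boldsymbol\ell)$.*

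For consecutive lengths we also obtain an almost exact bound on the order.

**Theorem 4.** *Let $k$ be sufficiently large. Every graph with at least $k(k+3)+3$ vertices and minimum degree at least $k(k+3)/2$ contains $k$ disjoint cycles of consecutive even lengths.*

At least $k(k+3)$ vertices are needed to hold the cycles. A graph of average degree at least $(k+1)(k+2)$ has a subgraph satisfying the hypotheses of Theorem 4. Thus Conjecture 1 follows for large $k$, with no assumption on the order.

Two other results are close to Theorem 2. Liu and Ma [12] proved that minimum degree $d$ gives $\lfloor(d-1)/2\rfloor$ cycles of consecutive even lengths, with no control on disjointness or on the shortest length. Bushaw, Czygrinow and Yie [4] found disjoint even cycles of prescribed lengths in 2-connected graphs whose minimum degree is linear in the order. We use their theorem only in the proof of Theorem 4.

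We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. For a vertex set $Y$, we write $N_G(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$. Logarithms are natural.

Section 2 contains the lemmas. Theorems 2 and 4 are proved in Sections 3 and 4, and Section 5 discusses what remains open.

## 2. Preliminaries

Call a graph $J$ *nearly complete* if $|J|\ge100$ and every vertex is non-adjacent to at most $|J|/20$ other vertices. Our first lemma is proved by the switching argument of Sauer and Spencer [15].

**Lemma 5.** *Let $J$ be nearly complete, and let $\Phi$ be a graph with at most $|J|$ vertices and maximum degree at most $2$. Every embedding into $J$ of an induced subgraph of $\Phi$ with at most $|J|/2$ vertices extends to an embedding of $\Phi$.*

*Proof.* Add isolated vertices so that $|\Phi|=|J|$. Among bijections $f$ extending the given embedding, choose one that maps as few edges as possible to non-edges. If there is such an edge, it has an end $p$ whose image was not prescribed. We seek a vertex $p'$, also not prescribed, such that $f(p')$ is adjacent to all of $f(N_\Phi(p))$ and $f(p)$ is adjacent to all of $f(N_\Phi(p'))$. These conditions exclude at most $4(|J|/20+1)<|J|/2$ vertices, so $p'$ exists. They also imply that $p'$ is neither $p$ nor a neighbour of $p$. Exchanging the images of $p$ and $p'$ improves $f$, a contradiction. ∎

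In particular, any two vertices of a nearly complete graph $J$ are joined by paths of all lengths from $2$ to $|J|-1$.

A *cherry* is a path on three vertices.

**Lemma 6.** *Let $r\ge1$, let $\Gamma$ be a graph, and let $U\subseteq V(\Gamma)$ satisfy $|U|\ge100r$ and $|V(\Gamma)\setminus U|\le|U|/4$. Suppose that every vertex of $U$ has degree at least $r$. Then $\Gamma$ contains either $r$ disjoint cherries with ends in $U$, or $r-1$ such cherries and two edges of $\Gamma[U]$, all pairwise disjoint.*

*Proof.* Let $Q$ be the set of vertices with at least $3r$ neighbours in $U$. Cherries centred in $Q$ can be added greedily at the end. We may therefore assume that $r'=r-|Q|\ge1$, and it suffices to find the required structure in $\Gamma-Q$ with $r'$ in place of $r$.

Take a maximal family of disjoint cherries in $\Gamma-Q$ with ends in $U$, and suppose that it has $i\le r'-1$ members. Delete them from $\Gamma-Q$ to obtain $\Gamma'$, and put $U'=U\cap V(\Gamma')$. Every vertex of $\Gamma'$ has at most one neighbour in $U'$. Hence

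$$r'|U'|-9ri\le\sum_{u\in U'}d_{\Gamma'}(u)\le|U'|+|U|/4,$$

so $(r'-1)(|U'|-9r)\le|U|/4$. Since $|U'|\ge|U|-3r$, we get $r'=1$ and $i=0$. Now every vertex of $U'$ has a neighbour in $\Gamma'$, and at most $|U|/4$ of them have one outside $U'$. So $\Gamma[U']$ has two disjoint edges. ∎

For the rest of this section and in Section 3, put

$$\nu=n/d,\qquad T=\lfloor\log^4\nu\rfloor .$$

Both $d$ and $\nu$ are assumed to be large in terms of all fixed constants. A *$t$-run* is a collection of cycles, not necessarily disjoint, with one of length $2t+\ell$ for each even $\ell$ with $4\le\ell\le d+1$. A graph is *run-free* if it has at most $n$ vertices and contains no $t$-run with $0\le t\le T$.

**Lemma 7** ([3, 18])**.** *Let $\Theta$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(\Theta)$ into nonempty sets that is not a bipartition of $\Theta$. Then for each $1\le j<|\Theta|$ there is a path of length $j$ in $\Theta$ from $A$ to $B$.*

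Combining the breadth-first search argument of [3, 18] with Pósa's rotations shows that run-free graphs have dense spots.

**Lemma 8.** *Fix $\alpha>0$. If a run-free bipartite graph has average degree at least $\alpha d$, then $\alpha\le64$, and the graph has a subgraph with at most $2d$ vertices and at least $\frac12(\alpha d/32)^2$ edges. Consequently, every run-free graph has at most $65dn$ edges.*

*Proof.* Pass to a subgraph of minimum degree at least $\alpha d/2$, and take a breadth-first search tree with levels $L_0,L_1,\dots$. Put $B_i=L_0\cup\dots\cup L_i$. If $e(L_j,L_{j+1})\le\frac{\alpha d}{32}(|L_j|+|L_{j+1}|)$ for all $j\le i$, then

$$\frac{\alpha d}4|B_i|\le\sum_{j\le i}e(L_j,L_{j+1})\le\frac{\alpha d}{16}|B_{i+1}|,$$

so $|B_{i+1}|\ge4|B_i|$. Since $|B_1|\ge\alpha d/2$, the assumed inequality fails at some level $i=O(\log\nu)$, and $i\le T$. Thus there is a subgraph $F$ between $L_i$ and $L_{i+1}$ with minimum degree at least $\alpha d/32$.

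Suppose that $F$ contains a cycle with a chord, say $\Theta$, with $|\Theta|\ge2d$. Let $w$ be the deepest common ancestor of $V(\Theta)\cap L_i$, say at level $j<i$. Choose a child of $w$ that has descendants in $V(\Theta)\cap L_i$, and let $A$ be the set of these descendants. Then $A$ is a nonempty proper subset of $V(\Theta)\cap L_i$. By Lemma 7, $\Theta$ has paths of lengths $2,4,\dots,|\Theta|-2$ from $A$ to $L_i\setminus A$. Closing them through $w$ in the tree gives an $(i-j-1)$-run, a contradiction.

It follows that the first vertex of any longest path in $F$ has all its neighbours among the first $2d$ vertices of that path. In particular, $\alpha\le64$. Fix a longest path $v_0v_1\dots$. For every neighbour $v_h$ of $v_0$, the path $v_{h-1}\dots v_0v_hv_{h+1}\dots$ is also longest, and it has the same set of first $2d$ vertices. So this set contains at least $\alpha d/32$ vertices together with all their neighbours in $F$, and it spans the required number of edges.

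For the last assertion, take a bipartite subgraph containing at least half the edges. ∎

Borrowing a term from Liu and Montgomery [13], we define a *$\gamma$-adjuster* to be a bipartite graph with two classes of equal size $h$, where $\gamma d\le h\le d/1000$, that has the following property. After any set of at most $\sqrt h$ vertices is deleted, any two remaining vertices are joined by paths of all lengths in $[3,1.99h]$ of the parity dictated by the bipartition. A $\gamma$-adjuster contains cycles of all even lengths in $[4,\gamma d]$.

**Lemma 9.** *For every $\alpha>0$ there is $\gamma>0$ such that every run-free bipartite graph of average degree at least $\alpha d$ contains a $\gamma$-adjuster.*

*Proof.* Apply Szemerédi's Regularity Lemma [16] to the subgraph given by Lemma 8, and discard the few vertices of low degree from one dense regular pair. We obtain an $(\epsilon,\rho)$-super-regular pair with classes of equal size $h\in[\gamma d,d/1000]$. Here $\rho>0$ depends only on $\alpha$, the constant $\epsilon$ is as small as we wish, and $\gamma$ depends on $\alpha$ and $\epsilon$.

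Delete at most $\sqrt h$ vertices, and also the intended ends $u,v$ of a path. What remains is $(2\epsilon,\rho/2)$-super-regular. The Blow-up Lemma [10], in its form with restricted images, embeds the interior of the path with its first and last vertices in $N(u)$ and $N(v)$, respectively. ∎

The next lemma is the key ingredient. It says that a run-free graph in which nearly all degrees are at least about $d$ contains an almost isolated near-clique. We use a variant of the sublinear expanders of Komlós and Szemerédi [11], and the fact, exploited in [13], that a shortest path meets a ball in few vertices. Dense spots are also linked into long cycles in the work of Milojević, Montgomery, Pokrovskiy and Sudakov [14].

From now on, $\beta=10^{-4}$.

**Lemma 10.** *Let $\Gamma$ be a nonempty run-free graph, and let $W\subseteq V(\Gamma)$ satisfy $|W|\le\beta|\Gamma|/2$. Suppose that every vertex outside $W$ has degree at least $(1-\beta)d$. Then there is a nonempty set $I\subseteq V(\Gamma)\setminus W$ with*

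$$|I|\le d,\qquad\delta(\Gamma[I])\ge(1-3\beta)d,\qquad|N_\Gamma(I)|\le2\beta d.$$

*Proof.* Put

$$f(x)=\frac\beta2\Big(1+\frac1{\log(e+x/d)}\Big),\qquad\varphi(x)=xf(x).$$

Then $f$ is decreasing, $\beta/2\le f\le\beta$, and $\varphi$ is increasing. For an induced subgraph $F$ of $\Gamma$, let $\partial F$ be the set of its vertices that lie in $W$ or have a neighbour outside $F$. Choose a nonempty $F$ of least order with $|\partial F|\le\varphi(|F|)$. This is possible because $\Gamma$ itself qualifies. Let $\gamma$ be given by Lemma 9 for $\alpha=10^{-4}$.

We first show that, for a constant $c>0$,

$$|N_F(Y)|\ge\frac{c|Y|}{\log^2(e+|Y|/d)}\qquad\text{whenever }Y\subseteq V(F)\text{ and }\frac{\gamma d}2\le|Y|\le\frac{|F|}2.\tag{1}$$

Write $x=|Y|$ and $S=N_F(Y)$. If $Y\cup S=V(F)$, then $|S|\ge x$. Otherwise $F_1=F[Y\cup S]$ and $F_2=F-Y$ are both smaller than $F$, and

$$\varphi(x)+\varphi(|F|-x)<|\partial F_1|+|\partial F_2|\le|\partial F|+2|S|\le\varphi(|F|)+2|S|.$$

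Since $\varphi(|F|)\le xf(2x)+\varphi(|F|-x)$, we obtain $2|S|>x(f(x)-f(2x))$. This gives (1).

**Claim 1.** *Every family of disjoint $\gamma$-adjusters in $F$ has fewer than $1.1d$ vertices in total.*

*Proof of Claim 1.* Otherwise take a minimal family with at least $1.1d$ vertices. It has $m$ members, where $4\le m\le1/\gamma$. Let $A_i$ be one class of the $i$th adjuster. We choose disjoint paths $P_{ij}$, for $i<j$, one at a time. The path $P_{ij}$ is a shortest path from $A_i$ to $A_j$ in the graph obtained from $F$ by deleting the earlier paths. Inductively, what remains of each adjuster has diameter at most $4$, so each path meets each adjuster in at most $5$ vertices.

We check that $P_{ij}$ exists and has length $O(\log^3\nu)$. In the current graph, let $B_\rho$ be the ball of radius $\rho$ around the remaining part of $A_i$. Consider an earlier path. Any two of its vertices that have neighbours in $B_\rho$ were at distance at most $2\rho+6$ in the graph in which that path was chosen. So there are at most $2\rho+7$ such vertices. Put $y_\rho=|B_\rho|/d$, so that $y_0\ge\gamma/2$. While $|B_\rho|\le|F|/2$, inequality (1) gives

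$$y_{\rho+1}\ge y_\rho+\frac{cy_\rho}{\log^2(e+y_\rho)}-\frac{m^2(2\rho+7)}d.\tag{2}$$

We deduce by induction that $y_{\rho+1}\ge y_\rho\big(1+\frac c2\log^{-2}(e+y_\rho)\big)$. Indeed, the earlier instances of this inequality imply $\rho=O(\log^3(e+y_\rho))$. As $d$ is large and $y_\rho\ge\gamma/2$, the last term of (2) is then at most half the preceding term. Since $y_\rho\le\nu$, some ball of radius $O(\log^3\nu)$ has more than $|F|/2$ vertices. The same holds around $A_j$, so the two balls meet.

Give the edge $ij$ of $K_m$ a weight equal to the length of $P_{ij}$. Some cycle of $K_m$ with at least $m-1$ vertices has even weight. For otherwise every triangle, being the symmetric difference of an $m$-cycle and an $(m-1)$-cycle, would have even weight, and then so would every cycle.

Take the paths $P_{ij}$ along such a cycle. Join their ends inside the adjusters, avoiding all other vertices of these paths. In an adjuster with classes of size $h$, we may use any even length in $[4,1.99h]$. We obtain cycles of all even lengths from some even $L=O(\log^3\nu)$ up to at least

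$$L+0.995(1.1-0.002)d-6m\ge L+d.$$

These contain a $t$-run with $t=(L-4)/2\le T$, a contradiction. ∎

**Claim 2.** $|F|<1.8d$.

*Proof of Claim 2.* Let $S$ be the vertex set of a maximal family of disjoint $\gamma$-adjusters in $F$. Then $|S|<1.1d$, and by Lemma 9 the graph $F-S$ has average degree less than $2\cdot10^{-4}d$.

Suppose that $|F|\ge1.8d$. Then $|F-S|\ge\max\{0.7d,|F|/3\}$. At most $3\beta|F-S|$ vertices lie in $\partial F$, and at most $0.02|F-S|$ vertices of $F-S$ have degree at least $0.01d$ in $F-S$. Hence at least $0.6d$ vertices of $F-S$ have at least $0.98d$ neighbours in $S$. Any two of them have at least $0.86d$ common neighbours in $S$. We can now build cycles of all even lengths in $[4,d+1]$ greedily, and these form a $0$-run. ∎

Put $I=V(F)\setminus\partial F$, which is nonempty. By Claim 2, $|\partial F|\le2\beta d$. Hence $|N_\Gamma(I)|\le2\beta d$ and $\delta(\Gamma[I])\ge(1-3\beta)d>|I|/2$. By Bondy's theorem [2], a graph whose minimum degree exceeds half its order has cycles of all lengths from $3$ to its order. Since there is no $0$-run, $|I|\le d$. ∎

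## 3. Proof of Theorem 2

Put $\sigma=10^{-3}$ and $\alpha=\beta^2\sigma/40$. Let $\gamma\le\beta/4$ be given by Lemma 9 for this $\alpha$, and put $m=\lceil2/\gamma\rceil^2$. Take $C$ to be an integer that is large in terms of these constants. Suppose that $G$ is a counterexample.

**Outline of the proof.** As in [8, 19], we first delete a small set $Z$ so that the remaining graph $H$ is run-free. We then show that $G$ contains a $0$-translate of every pattern in question. There are three cases. If many edges of $H$ meet vertices with many neighbours in $Z$, we join adjusters through $Z$. If many vertices have few neighbours in $Z$, Lemma 10 gives many near-cliques, which we enlarge or join. Otherwise $G$ is close to a bipartite graph with one very small class, and we compensate for the vertices missing from that class by using cherries.

For each $t\in\{0,\dots,T\}$, fix a pattern $\boldsymbol\ell$ with $q(\boldsymbol\ell)\le d$ that has no $t$-translate in $G$. Choose a maximal family of disjoint cycles realizing some of the entries of $(\ell_1+2t,\dots,\ell_k+2t)$. It has at most $2s+2tk\le(t+2)d$ vertices. The rest of $G$ lacks a cycle of some length $\ell_i+2t$, so it has no $t$-run. Let $Z_0$ be the union of the vertex sets of these families. Then $|Z_0|\le(T+2)^2d$, and $H_0=G-Z_0$ is run-free.

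From now on, $\boldsymbol\ell$ is the pattern fixed for $t=0$. Thus $s\le d$ and $\ell_k\le d+1$, and $s\le d-1$ if $\ell_k=4$. We reach a contradiction by finding disjoint cycles of lengths $\ell_1,\dots,\ell_k$.

We next move the vertices of large degree into the deleted set. Put $M_j=(T+2)^{2(m+2)^j}$. By Lemma 8, the degrees of $H_0$ sum to at most $130dn$. So for some $j\le130/\alpha$, the vertices with $n/M_{j+1}\le d_{H_0}(v)<n/M_j$ have degree sum at most $\alpha dn$. Put

$$M=M_j,\qquad N=M^{m+1},\qquad Z=Z_0\cup\{v\in V(H_0):d_{H_0}(v)\ge n/M\},\qquad H=G-Z.$$

The number $M$ is large, and it is bounded by a fixed power of $\log\nu$. Hence

$$|Z|\le131Md\quad\text{and}\quad N\le\nu^{1/10}.\tag{3}$$

Moreover,

$$\text{all but }\alpha dn\text{ edges of }H\text{ have both ends of degree less than }n/M^{m+2}\text{ in }H.\tag{4}$$

**Claim 3.** *Among any $N$ subsets of $Z$, each of size at least $\gamma d$, there are $m$ that have $m$ elements in common.*

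*Proof of Claim 3.* By (3), each of the sets contains at least a proportion $(\gamma/(262M))^m$ of the $m$-element subsets of $Z$. Since $N(\gamma/(262M))^m\ge m$, the claim follows by averaging. ∎

Let $P$ be the set of vertices of $H$ with at least $\beta d/2$ neighbours in $Z$, and let $R=V(H)\setminus P$. Let $e_P$ be the number of edges of $H$ that meet $P$.

### 3.1. $e_P\ge5\alpha dn$

Discard the exceptional edges in (4). Put each vertex of $P$ into a first class independently with probability $1/2$, and put all other vertices of $H$ into a second class. Some outcome gives a bipartite graph $\Gamma\subseteq H$ with one class inside $P$, at least $2\alpha dn$ edges, and maximum degree less than $n/M^{m+2}$. By Lemma 9,

$$\Gamma\text{ contains a }\gamma\text{-adjuster avoiding any given set of at most }\alpha dM^{m+2}\text{ vertices.}\tag{5}$$

So we can choose $N$ disjoint $\gamma$-adjusters, each with one class inside $P$. For each of them, greedily match $\lceil\gamma d\rceil$ vertices of that class to distinct neighbours in $Z$. By Claim 3, there are $m$ adjusters whose matchings all cover the same $m$ vertices of $Z$.

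Put $b=\lceil2/\gamma\rceil$. At most $b$ entries $\ell_i$ exceed $\gamma d$. Assign to each such entry its own $b$ adjusters and its own $b$ of the common vertices. Arrange these alternately in a circle, and connect them by matching edges. The two matching edges at an adjuster end at distinct vertices of the same class. Joining these ends inside the adjusters gives any even total length from $6b$ to $1.99b\gamma d$, and this interval contains $\ell_i$.

The remaining entries are at most $\gamma d$. We realize them one at a time using (5), since at most $2d$ vertices are ever used.

### 3.2. $e_P<5\alpha dn$ and $|R|\ge\sigma n$

Let $W$ be the set of vertices of $R$ with more than $\beta d/2$ neighbours in $P$. Then $|W|\le10\alpha n/\beta\le\beta|R|/4$, and every other vertex of $H[R]$ has degree at least $(1-\beta)d$ in $H[R]$.

Apply Lemma 10 repeatedly to $H[R]$. After each application, add the resulting set and its neighbours in $R$ to $W$. Each step adds at most $2d$ vertices, so by (3) we can make $2N+5$ steps. We obtain $2N+5$ disjoint sets with no edges of $G$ between them. We call these sets *clusters*. Each cluster $I$ satisfies

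$$|I|\le d,\qquad\delta(G[I])\ge(1-3\beta)d,\qquad|N_G(I)\cap R|\le2\beta d.$$

In particular, it induces a nearly complete graph.

Call an entry $\ell_i$ *long* if $\ell_i>0.9d$. The other entries can be split into five groups, each of sum at most $0.99d$, by merging groups whenever possible. By Lemma 5, we can realize them inside five clusters, which we set aside. There are at most two long entries, and it remains to realize these.

Call a remaining cluster $I$ *open* if $G$ has a matching of at least $\beta d$ edges between $I$ and $Z\cup P$, and *closed* otherwise.

**Suppose that at least $N$ clusters are open.** For each of them, take $\lceil\gamma d\rceil$ edges of the matching, and greedily extend those ending in $P$ to unused vertices of $Z$. This gives $\lceil\gamma d\rceil$ disjoint paths of length at most $2$ from the cluster to $Z$. By Claim 3, there are four clusters whose paths reach the same $20$ vertices of $Z$. Split them into two pairs, one for each possible long entry.

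For a pair $I,I'$, each of the $20$ vertices yields a path from $I$ to $I'$ of length at most $4$, with interior in $Z\cup P$. These paths have distinct ends, and no vertex lies on more than two of them. Even after we forbid six vertices of $Z\cup P$, at least eight paths survive. Each meets at most three others, so two of them are disjoint. By Lemma 5, we can complete these two paths inside $I$ and $I'$ to a cycle of any length in $[12,1.9d]$. That cycle uses at most six vertices of $Z\cup P$. Thus we can realize the long entries in turn.

**Suppose instead that three clusters are closed.** By König's theorem, the edges between a closed cluster and $Z\cup P$ are covered by fewer than $\beta d$ vertices. Delete the vertices of this cover from the cluster. We obtain sets $I_1,I_2,I_3$ with

$$|I_j|\le d,\qquad\delta(G[I_j])\ge(1-4\beta)d,\qquad|N_G(I_j)|\le3\beta d,$$

where $N_G(I_j)$ meets no other cluster. Let $D_j$ be the set of vertices outside $I_j$ with at least two neighbours in $I_j$.

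**Claim 4.** *Let $Q$ be a set disjoint from $I_j$, and let $3\le\ell\le d+1-|Q|$. Then $G[I_j\cup(D_j\setminus Q)]$ contains a cycle of length $\ell$.*

*Proof of Claim 4.* By Lemma 5, we may assume that $r=\ell-|I_j|\ge1$. Then $r\le4\beta d$. Every vertex of $I_j$ has at least $d-(|I_j|-1)-|Q|\ge r$ neighbours in $N_G(I_j)\setminus Q$. Apply Lemma 6 to the bipartite graph between these two sets, with $U=I_j$. We get $r$ disjoint cherries with ends in $I_j$ and centres in $D_j\setminus Q$. By Lemma 5, they can be joined cyclically by $r$ disjoint paths that together cover $I_j$. The resulting cycle has length $|I_j|+r=\ell$. ∎

A single long entry is realized by Claim 4 with $Q=\emptyset$. If there are two, then $\ell_1=4$ gives $\ell_{k-1}+\ell_k\le2d-4$, so $\ell_{k-1}\le d-2$.

If $|D_1\cap D_2|\le2$, apply Claim 4 to $I_1$ with $\ell=\ell_k$ and $Q=\emptyset$, and to $I_2$ with $\ell=\ell_{k-1}$ and $Q=D_1\cap D_2$. The two cycles are disjoint.

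Otherwise choose distinct $x,y\in D_1\cap D_2$. By Lemma 5, there is a cycle of length $\ell_k$ in $G[I_1\cup I_2\cup\{x,y\}]$. Claim 4, applied to $I_3$ with $Q=\{x,y\}$, gives a disjoint cycle of length $\ell_{k-1}$.

### 3.3. $e_P<5\alpha dn$ and $|R|<\sigma n$

Call a vertex of $H$ *typical* if it has at least $(1-\sigma)d$ neighbours in $Z$. At most $10\alpha n/\sigma\le\sigma n$ vertices of $P$ have more than $\sigma d$ neighbours in $H$. So all but $3\sigma n$ vertices of $G$ are typical.

Define a graph $J$ on $Z$ by joining two vertices when they have at least $3d$ common neighbours in $H$. Call a subset of $Z$ *dense* if each of its vertices is non-adjacent in $J$ to at most $\sigma d$ of the others.

**Claim 5.** *Suppose that at least $n/20$ vertices $v$ of $H$ are each given a set $Y_v\subseteq N_G(v)\cap Z$. Then some $Y_v$ becomes dense after at most $\sigma d$ vertices are deleted.*

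*Proof of Claim 5.* Each non-edge of $J$ lies in fewer than $3d$ of these sets. By (3), some $Y_v$ contains at most $30d|Z|^2/n\le\sigma^2d^2/2$ non-edges. Delete the vertices that lie in more than $\sigma d$ of them. ∎

Let $\Phi$ be the disjoint union of cycles of lengths $\ell_1/2,\dots,\ell_k/2$, so that $|\Phi|=s$. A cycle of length $2$ is a pair of parallel edges, which we treat as one edge when embedding it in $J$. An embedding of $\Phi$ in $J$ gives the required cycles in $G$, because we can greedily replace each edge by a path of length $2$ through a new vertex of $H$.

By Claim 5, there is a dense set $X$ with $|X|\ge(1-2\sigma)d$. If $|X|\ge s$, then Lemma 5 finishes the proof. So we may write

$$r=s-|X|,\qquad1\le r\le2\sigma d.$$

Suppose that at least $n/20$ typical vertices have fewer than $0.4d$ neighbours in $X$. Then Claim 5 gives a dense set $X'\subseteq Z\setminus X$ of size at least $0.58d$. A minimal union of components of $\Phi$ with at least $r$ vertices has at most $r+(d+1)/2\le0.58d$ vertices. By Lemma 5, it embeds in $J[X']$, and the rest of $\Phi$ embeds in $J[X]$. We may therefore assume that fewer than $n/20$ typical vertices are of this kind.

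As in [8], we now use short paths to economize on the vertices of $X$. Call a path *good* if its ends have at least $0.06d$ common neighbours in $X$.

**Claim 6.** *There are $r$ disjoint good paths for which one of the following holds.*

*(a) All of them are cherries avoiding $X$.*

*(b) We have $\ell_k\ge6$, one of them has five vertices and meets $X$ only in its middle vertex, and the others are cherries avoiding $X$.*

*Proof of Claim 6.* First suppose that at least $n/20$ typical vertices have between $0.4d$ and $0.6d$ neighbours in $X$. Each has at least $0.39d$ neighbours in $Z\setminus X$. By (3), after any $3r$ vertices are deleted, some vertex of $Z\setminus X$ is still adjacent to three of them. Since $|X|\le d$, two of these three have at least $0.06d$ common neighbours in $X$. So we obtain (a) greedily.

Otherwise, let $U$ be the set of typical vertices with more than $0.6d$ neighbours in $X$. Then $|U|\ge4n/5$, and any two vertices of $U$ have at least $0.2d$ common neighbours in $X$. In $G-X$, every vertex of $U$ has degree at least $d-|X|\ge r$.

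If $\ell_k=4$, this degree is at least $r+1$, and Lemma 6 applied with $r+1$ gives (a). If $\ell_k\ge6$, Lemma 6 gives either (a), or $r-1$ cherries and two further edges $uu'$ and $vv'$ inside $U$. In the latter case, choose a common neighbour $y\in X$ of $u'$ and $v'$. The path $uu'yv'v$ gives (b). ∎

Assign to each good path a *site* in $\Phi$. The site of a cherry is a single vertex. The site of the five-vertex path, if there is one, is a pair of adjacent vertices on a cycle of length at least $3$. Since $s>8r$, we can choose the sites at pairwise distance at least $4$, starting with the pair.

Let $\Phi'$ be obtained from $\Phi$ by deleting the sites, and let $X_0$ be the set of vertices of $X$ that lie on no good path. In both (a) and (b), we have $|\Phi'|=|X_0|$.

Each site has at most two neighbours in $\Phi'$, and no edge joins neighbours of different sites. Greedily embed the subgraph induced by all these neighbours into $J[X_0]$, sending the neighbours of each site to common neighbours of the ends of its good path. This is possible because $0.06d-1>2r+\sigma d$. By Lemma 5, the embedding extends to all of $\Phi'$.

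Now insert each good path in place of its site. A cherry replaces two edges of $\Phi$ by four edges of $G$, and the five-vertex path replaces three edges by six. Replace every other edge of $\Phi$ by a path of length $2$ through a new vertex of $H$. There are $3d$ choices at each step, and fewer than $2d$ vertices are already in use. We obtain disjoint cycles of lengths $\ell_1,\dots,\ell_k$, which completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 4

We use the following consequence of [4, Theorem 1.6]. The exceptions in that theorem concern only families of cycles of equal length.

**Theorem 11** (Bushaw, Czygrinow and Yie [4])**.** *For every $0<\eta<1/2$, the following holds for all sufficiently large 2-connected graphs $F$ with $\eta|F|\le\delta(F)<|F|/2-1$. The graph $F$ contains every disjoint union of even cycles whose lengths sum to $2\delta(F)$ and are not all equal.*

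A 2-connected graph $F$ has a 2-connected spanning subgraph of minimum degree exactly $\delta'$ whenever $2\le\delta'\le\delta(F)$. To see this, start with a minimally 2-connected spanning subgraph, which has a vertex of degree $2$, and restore the edges one at a time.

Put $s=k(k+3)/2$, so that $q(4,6,\dots,2k+2)=s$. Let $G$ have $n\ge2s+3$ vertices and minimum degree at least $s$. By Theorem 2, we may assume that $n<Cs$. We shall find disjoint cycles of lengths $4,6,\dots,2k+2$. If $G$ is 2-connected, we apply Theorem 11 to a 2-connected spanning subgraph of minimum degree $s$. So assume that $G-S$ is disconnected for some set $S$ with $|S|\le1$.

Say that a graph has *capacity* $c$ if it contains every disjoint union of even cycles of total length at most $c$. Below, $O(1)$ denotes a quantity bounded by an absolute constant. It suffices to find either of the following.

- Three disjoint subgraphs of capacity $s-O(1)$. These can be filled greedily, since every required length is $O(\sqrt s)$.
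- Two disjoint subgraphs of integer capacities $c_1,c_2\ge s-O(1)$ with $c_1+c_2\ge2s+1$. Suppose that $c_1\le c_2$. The subset sums of $\{2,\dots,k+1\}$ include every integer in $[2,s-2]$. So some of the required lengths sum to the largest even integer not exceeding $\min\{c_1,s+1\}$, and the others sum to at most $c_2$.

Starting from $G-S$, delete cut vertices until none remains. After $j$ deletions there are at least $j+2$ components, each with at least $s-j$ vertices. Hence the process stops before $2C$ deletions have been made. Every resulting component $F$ is 2-connected and has minimum degree at least $s-O(1)$.

Apply Theorem 11 to a 2-connected spanning subgraph of $F$ with minimum degree $\min\{\delta(F),\lfloor(|F|-3)/2\rfloor\}$. Any family of smaller total length, short by at least $10$, can be padded with a $4$-cycle and one longer even cycle. It follows that $F$ has capacity $\min\{|F|,2s\}-O(1)$.

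We are therefore done unless there are exactly two components and $n\le2s+O(1)$. In that case, $G-S$ itself has exactly two components. Each has minimum degree at least $s-1$ and order at most $s+O(1)$, so each is nearly complete. By Lemma 5, their capacities equal their orders, which sum to at least $2s+2$. This completes the proof. ∎

## 5. Concluding remarks

Theorem 2 also has a consequence for the number of edges. An $n$-vertex graph with more than $(d-1)n+C^2d^2/2$ edges has a subgraph with at least $Cd$ vertices and minimum degree at least $d$. Hence, whenever $q(\boldsymbol\ell)=s\ge C$, the largest number of edges in an $n$-vertex graph with no translate of $\boldsymbol\ell$ is $(s-1)n+O(s^2)$.

The normalization $\ell_1=4$ loses nothing when only differences are prescribed, but it cannot be dropped from Theorem 2. For even $d$, join three vertices completely to many disjoint copies of $K_{d-2}$. As observed in [4], the resulting graph has minimum degree $d$ and no two disjoint cycles of length $d$. It has no two longer disjoint cycles either.

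Our proof uses the Regularity Lemma, so $C$ is large, and we do not settle the finitely many patterns with $q(\boldsymbol\ell)<C$. For these, Theorem 2 shows only that the threshold lies between $q(\boldsymbol\ell)$ and $C$. In particular, the question of Gao and Ma [8] on average degree $k^2+3k-2+\epsilon$ is not resolved here for small $k$. It would follow from a positive answer to the following question: does minimum degree $q(\boldsymbol\ell)$ force a translate of $\boldsymbol\ell$ in all sufficiently large graphs, for every pattern $\boldsymbol\ell$?
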